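\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\pr}[1]{\Pr\left[#1\right]}
\newcommand{\ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\rX}{\mathsf{X}}
\newcommand{\rY}{\mathsf{Y}}
\newcommand{\rC}{\mathsf{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Linear Codes and Representable Matroids: Asymptotic Enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}
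\maketitle

\begin{abstract}
The asymptotic number of inequivalent $k$-dimensional linear codes in $\F_q^n$ is known when $q$ is fixed and $k$ lies in a window of width of order $\sqrt n$ around $n/2$. We determine it for all $n\ge5$ and $2\le k\le n-2$, for permutation, monomial and semilinear equivalence, by one formula whose relative error tends to zero uniformly as $n+q\to\infty$. For monomial equivalence and $k\le n/2$ the answer is $\binom{n+\theta}{n}/|\mathrm{PGL}_k(q)|$, where $\theta=(q^k-1)/(q-1)$. The formula exhibits a phase transition when $\theta$ is of order $n^2$, and we find the probability that a random code has only trivial automorphisms throughout this transition. We also determine the asymptotic number of $\F_q$-representable matroids, labelled and unlabelled, for every finite field and every rank between $3$ and $n-3$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction and Main Results}

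\paragraph{Linear Codes}
An $[n,k]$ \emph{code} over the field $\F=\F_q$, where $q=p^h$ with $p$ prime, is a $k$-dimensional subspace of $\F^n$. There are $\gauss nk$ of them. Two codes are \emph{permutation equivalent} if one arises from the other by reordering the coordinates. For \emph{monomial} equivalence we may also rescale the coordinates, and for \emph{semilinear} equivalence we may in addition apply an automorphism of $\F$. How many essentially different $[n,k]$ codes are there?

The question goes back to Slepian~\cite{Slepian}, who treated binary codes by P\'olya theory. Fripertinger~\cite{Fripertinger} computed the cycle indices needed for general $q$. The resulting exact expressions are sums over the conjugacy classes of a linear group, and they do not reveal the size of the answer when $k$ or $q$ grows. On the asymptotic side, the total number of binary codes of length $n$, or equivalently of binary matroids on $n$ elements, was asked for in~\cite[Problem~14.5.4]{Oxley}. It was found by Wild~\cite{Wild00}, with corrected proofs in~\cite{Wild05,Hou07}, and Hou~\cite{Hou05,Hou09} extended the result to every fixed $q$ and all three notions of equivalence. In each case the total is asymptotically what it would be if no code had a nontrivial symmetry.

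These totals are dominated by dimensions close to $n/2$. Di Giusto and Ravagnani~\cite{DGR} raised the problem for a prescribed dimension $k=k(n)$. They solved it for fixed $q$ and $k$ in a window of width of order $\sqrt n$ around $n/2$, and pointed out that their result does not cover fixed $k$, or $k=\lambda n$ with $\lambda<1/2$.

A related line of research concerns \emph{rigidity}, the absence of nontrivial automorphisms. For fixed $q$, almost all $[n,k]$ codes are rigid if $\min\{k,n-k\}\ge(2+\delta)\log_qn$ with $\delta>0$ fixed. This is due to Lefmann, Phelps and R\"odl~\cite{LPR} for $q=2$, and to Li, Wang and Zhou~\cite{LWZ} for monomial automorphisms and general $q$. Both papers also show that at least about half of the codes are not rigid when $\min\{k,n-k\}\le2\log_qn-2$. As Wild explains in~\cite[Sec.~4]{Wild05}, such results do not determine the number of classes, since rare codes with large groups could dominate the count.

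\paragraph{Our Contribution}
We solve the problem of Di Giusto and Ravagnani for all dimensions $2\le k\le n-2$, and we allow the field to vary arbitrarily with $n$. The correct main term counts multisets of points rather than subspaces. It agrees with the symmetry-free prediction exactly when almost all codes are rigid, and we locate this threshold together with its limit law.

We then turn to matroids. For $q\le3$ an $\F_q$-representable matroid determines its code up to equivalence, but for larger fields it need not. For $q\ge7$ even $3$-connected matroids can have arbitrarily many inequivalent representations~\cite{OVW}. We show that this is asymptotically irrelevant in every rank from $3$ to $n-3$. This extends the enumeration of binary matroids to all finite fields and refines it by rank.

\subsection{Main Results}\label{sec:main}

We treat the three equivalences together. Fix subgroups $H\le\F^\times$ and $A\le\Aut(\F)$. Let $K$ be the group of $n\times n$ monomial matrices with nonzero entries in $H$, and let $W$ be the group of maps
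\[
 \F^n\to\F^n,\qquad v\mapsto\tau(v)U,\qquad \tau\in A,\ U\in K,
\]
on row vectors. Write $N_{n,k}$ for the number of $W$-orbits of $[n,k]$ codes. The choices $(H,A)=(1,1)$, $(\F^\times,1)$ and $(\F^\times,\Aut(\F))$ give permutation, monomial and semilinear equivalence. Passing to dual codes shows that $N_{n,k}=N_{n,n-k}$, so from now on
\begin{equation}\label{eq:range}
 n\ge5\qquad\text{and}\qquad 2\le k\le n/2 .
\end{equation}
Let $V=\F^k$, and let $G$ be the group of maps $v\mapsto B\tau(v)$ of $V$ with $B\in\GL_k(q)$ and $\tau\in A$. The scalars from $H$ form a normal subgroup, and $\Gamma:=G/H$ acts on the set $\Omega$ of $H$-orbits in $V$. Put $\Omega^*:=\Omega\setminus\{0\}$ and
\[
 \theta:=|\Omega^*|=\frac{q^k-1}{|H|},\qquad T:=\binom{n+\theta}{n}.
\]
Thus $T$ is the number of multisets of size $n$ on $\Omega$. For $H=\F^\times$ the set $\Omega^*$ is the projective space $\PG(k-1,q)$. All implied constants are absolute, and all limits are uniform in the remaining parameters, unless we say otherwise.

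\begin{theorem}\label{thm:codes}
There is an absolute constant $c>0$ such that for all $q,H,A$ and all $n,k$ as in~\eqref{eq:range},
\begin{equation}\tag{Codes}\label{eq:codes}
 N_{n,k}=\big(1+O(\eps)\big)\,\frac{|H|}{|A|\,|\GL_k(q)|}\binom{n+\theta}{n},
 \qquad\text{where}\quad \eps:=q^{-cn}+T^{-c}.
\end{equation}
\end{theorem}

The main term is $T/|\Gamma|$. Since $\eps\le2\max\{n,q\}^{-c}$, this is an asymptotic formula as soon as $n+q\to\infty$. The restrictions in~\eqref{eq:range} are needed. For $k=1$ there are just $n$ monomial classes. For $(n,k)=(4,2)$ there are $q/6+O(1)$, whereas the main term is $\sim q/24$, because four distinct points on a line always admit a Klein four-group of symmetries.

Let $\Aut(C)$ be the stabilizer of the code $C$ in $W$. It contains the scalars $H$, and we call $C$ \emph{rigid} if $\Aut(C)=H$. If all codes were rigid, the number of classes would be
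\[
 M_{n,k}:=\frac{1}{|A|\,|H|^{n-1}\,n!}\gauss nk .
\]
In general $N_{n,k}\ge M_{n,k}$, and $M_{n,k}$ is the main term found in~\cite{DGR}. The comparison is governed by
\[
 \mu:=|H|\,n^2q^{-k}.
\]

\begin{corollary}\label{cor:transition}
Assume~\eqref{eq:range} and let $n+q\to\infty$. If $\mu$ is bounded, then $N_{n,k}\sim\eul^{\mu/2}M_{n,k}$. If $\mu\to\infty$, then $N_{n,k}/M_{n,k}\to\infty$. In particular, $N_{n,k}\sim M_{n,k}$ if and only if $\mu\to0$.
\end{corollary}

For fixed $q$ the condition $\mu\to0$ says that $k-2\log_qn\to\infty$. At the other extreme, when $\theta^2=o(n)$, Theorem~\ref{thm:codes} gives $N_{n,k}\sim n^\theta/(\theta!\,|\Gamma|)$. The next result identifies the transition with the onset of rigidity.

\begin{theorem}\label{thm:rigid}
Assume~\eqref{eq:range} and let $n+q\to\infty$. The proportion of $[n,k]$ codes that are rigid is $\eul^{-\mu/2}+o(1)$. The proportion of equivalence classes that consist of rigid codes is $\eul^{-\mu}+o(1)$.
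\end{theorem}

Since dual codes have isomorphic groups, this closes the gap between the two bounds in~\cite{LPR,LWZ}, for all three equivalences and without fixing $q$.

Our last theorem concerns matroids. Let $\ell_{n,k}$ be the number of $\F_q$-representable matroids of rank $k$ on $\{1,\dots,n\}$, and let $u_{n,k}$ be the number of their isomorphism classes. By duality both are unchanged when $k$ is replaced by $n-k$. A matroid is \emph{uniquely representable} if any two representing $k\times n$ matrices differ only by row operations, column scalings and a field automorphism.

\begin{theorem}\label{thm:matroids}
Let $n\to\infty$, $q\le n^{1/5}$ and $3\le k\le n/2$, and put $\theta=(q^k-1)/(q-1)$. Then
\begin{equation}\tag{Matroids}
 u_{n,k}\sim\frac{1}{|\mathrm{P\Gamma L}_k(q)|}\binom{n+\theta}{n}
 \qquad\text{and}\qquad
 \ell_{n,k}\sim\frac{(\theta+1)^n}{|\mathrm{P\Gamma L}_k(q)|}.
\end{equation}
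In both counts, all but a vanishing proportion of the matroids are uniquely representable over $\F_q$.
\end{theorem}

\begin{corollary}\label{cor:total}
For every fixed $q=p^h$, as $n\to\infty$,
\[
 \sum_{k=0}^n\ell_{n,k}\ \sim\ n!\sum_{k=0}^nu_{n,k}\ \sim\
 \frac{q^{n^2/4}}{h\,(q-1)^{n-1}}\ \prod_{i\ge1}\frac1{1-q^{-i}}\ \sum_{j\in\mathbb Z+n/2}q^{-j^2}.
\]
\end{corollary}

For $q=2$ this is Wild's theorem. Rank two is a true exception to Theorem~\ref{thm:matroids}, since the matroid of a projective line is invariant under all permutations of its points. Some bound on $q$ is also necessary, because for very large $q$ nearly all matrices represent the uniform matroid. We do not claim that the exponent $1/5$ is optimal.

\subsection{Notes on the Proof \& Perspective}

The columns of a generator matrix form a multiset on $\Omega$, and classes of codes correspond to $\Gamma$-orbits of spanning multisets. This description is classical~\cite{Slepian,Fripertinger}. Its advantage is that one family of symmetries, the permutations of repeated columns, is accounted for exactly by $T$. These symmetries can be extremely numerous, and they are the reason why $M_{n,k}$ fails in low dimension. What remains is to show that the stabilizer in $\Gamma$ of a random spanning multiset has expected size close to one. Wright's theorem on unlabelled graphs~\cite{Wright} is a model for statements of this kind.

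When $k$ is at most logarithmic in $n$, the group $\Gamma$ is small and we treat its elements one at a time. We give the points independent geometric multiplicities, as in Fristedt's model for partitions~\cite{Fristedt}, and tune the parameter to the size $n$. A symmetry then pays a price for each cycle of length at least two. For fixed $k$ and $q$ this is a routine use of Burnside's lemma, so the issue is uniformity.

When $k$ is large this approach breaks down, as $\Gamma$ is too large. We then transfer the sum to $W$ and count invariant subspaces, as is done in~\cite{Wild05,Hou05,LWZ}. Those papers use primary decompositions. We instead count tuples $v_1,\dots,v_t$ that are independent together with their images. This needs no normal forms, applies to semilinear maps, and is uniform in $q$. Finally, for bounded $n$ we use cross-ratios.

For matroids we reconstruct the representation from minors that are projective planes. The principle that projective geometry minors force unique representability is known, see Geelen, Gerards and Whittle~\cite{GGW}. We need only a simple criterion of this type and prove it directly.

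\subsection{Plan of the Paper}
Section~\ref{sec:prep} collects estimates for random subspaces, semilinear maps and urns. In Section~\ref{sec:strategy} we set up the probabilistic model, state the main lemmas, and deduce all results above from them. The main lemmas are proved in Section~\ref{sec:proofs}.

\section{Preparations}\label{sec:prep}

\subsection{Random Subspaces}
Throughout, $\rC$ is a uniformly random $[n,k]$ code. We use the standard bound $\gauss ab\le4q^{b(a-b)}$.

\begin{lemma}\label{lem:subspace}
\begin{enumerate}
\item[(i)] A given $d$-dimensional subspace lies in $\rC$ with probability at most $q^{-d(n-k)}$.
\item[(ii)] If $E\le\F^n$ has codimension at least $r$ and $0\le s\le\min\{k,r\}$, then
\[
 \pr{\dim(\rC\cap E)\ge k-s}\le4q^{-(k-s)(r-s)}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The probability in (i) is $\prod_{0\le i<d}(q^k-q^i)/(q^n-q^i)$ for $d\le k$, and zero otherwise. For (ii), apply (i) to each of the at most $4q^{(k-s)(n-r-k+s)}$ subspaces of $E$ of dimension $k-s$.
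\end{proof}

\subsection{Estimates for Semilinear Maps}
In this subsection $\varphi$ is a semilinear bijection of an $\F$-space of dimension $d\ge2$, with field automorphism $\tau$. We call $\varphi$ \emph{scalar} if it is multiplication by an element of $\F$.

\begin{lemma}\label{lem:fixed}
If $\varphi$ is not scalar, then it fixes a proportion of at most $q^{-1/4}$ of the projective points. Consequently, every $\gamma\in\Gamma\setminus\{1\}$ fixes at most $q^{-1/4}\theta$ elements of $\Omega^*$.
\end{lemma}
\begin{proof}
An additive map that fixes every projective point is scalar, so some point $P$ is moved. Suppose that $P$ lies on $l$ lines, so that there are $lq+1$ points in all. A line with two fixed points is invariant. Hence every line through $P$ other than $L=\langle P,\varphi P\rangle$ has at most one fixed point.

If $L$ has three fixed points, take them as $0,1,\infty$. Then $\varphi$ acts on $L$ as $\tau$, and $\tau\ne\id$ because $P$ is moved. So in all cases $L$ has at most $\sqrt q+1$ fixed points. The proportion of fixed points is therefore at most
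\[
 \frac{(l-1)+(\sqrt q+1)}{(l-1)q+(q+1)}\le\frac{\sqrt q+1}{q+1}\le q^{-1/4}.
\]
For the last assertion write $\gamma=gH$. If $g$ is a scalar outside $H$, it fixes no element of $\Omega^*$. Otherwise use that the fibres of $\Omega^*\to\PG(k-1,q)$ have equal size.
\end{proof}

Call a tuple $(v_1,\dots,v_t)$ \emph{free} for $\varphi$ if the $2t$ vectors $v_1,\varphi v_1,\dots,v_t,\varphi v_t$ are linearly independent. For $\lambda\in\F$ put $E_\lambda=\{v:\varphi v=\lambda v\}$.

\begin{lemma}\label{lem:free}
\begin{enumerate}
\item[(i)] If $\varphi$ is not scalar, then at least $1/9$ of all $1$-tuples are free.
\item[(ii)] If $|E_\lambda|\le q^{d-2t-1}$ for all $\lambda\in\F$, then at least half of all $t$-tuples are free.
\item[(iii)] If $\tau\ne\id$, then $|E_\lambda|\le q^{d/2}$ for all $\lambda\in\F$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:fixed}, the proportion in (i) is at least $(1-q^{-d})(1-q^{-1/4})\ge\frac34(1-2^{-1/4})>\frac19$.

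For (ii), choose the $v_i$ independently and uniformly. Suppose that $(v_1,\dots,v_{i-1})$ is free, and let $Z$ be the span of these vectors and their images. Adding $v_i$ destroys freeness only if $v_i\in Z$ or $\varphi v_i-\lambda v_i\in Z$ for some $\lambda$. The map $v\mapsto\varphi v-\lambda v$ is additive with kernel $E_\lambda$, so this has probability at most $(q+1)q^{2i-2}q^{-2t-1}$. The sum over $i\le t$ is at most $1/(q(q-1))\le1/2$.

For (iii) we may assume $\lambda\ne0$. Take a maximal $\F$-independent subset of $E_\lambda$. Every element of $E_\lambda$ is a linear combination of it, and comparing coefficients in $\varphi v=\lambda v$ shows that they are fixed by $\tau$. The fixed field of $\tau$ has at most $\sqrt q$ elements.
\end{proof}

\subsection{Two Urn Models}
We use two random sequences $y_1,\dots,y_n$ in $\Omega$. In the \emph{independent model} the $y_i$ are independent and uniform. In the \emph{P\'olya model} an urn starts with one ball for each element of $\Omega$, and each ball drawn is returned together with a copy. A sequence with multiplicities $(j_P)_{P\in\Omega}$ then has probability $\prod_Pj_P!/\prod_{i=1}^n(\theta+i)$. Hence the multiset drawn in the P\'olya model is uniform among all $T$ multisets.

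\begin{lemma}\label{lem:urn}
The following statements hold in both models.
\begin{enumerate}
\item[(i)] Given the earlier draws, $y_i$ lies in a set $S\subseteq\Omega$ with probability at least $|S|/(n+\theta)$.
\item[(ii)] A given element of $\Omega$ is never drawn with probability at most $\theta/(n+\theta)$.
\item[(iii)] For $j\le n$, the probability that $y_1,\dots,y_j$ do not span $V$ is at most $q^k\big(\frac{n+\theta/q}{n+\theta}\big)^j$. If $\theta\ge qn^2$, this is at most $\eul\,q^{k-j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds since the urn has at most $n+\theta$ balls before each draw. The probability in (ii) is $(1+1/\theta)^{-n}$ in the independent model and $\binom{n+\theta-1}{n}/T=\theta/(n+\theta)$ in the P\'olya model. For (iii), there are at most $q^k$ hyperplanes, and each misses at least $(1-1/q)\theta$ elements of $\Omega$, so (i) applies. If $\theta\ge qn^2$, the fraction is at most $q^{-1}(1+1/n)$.
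\end{proof}

\section{General Proof Strategy}\label{sec:strategy}

\subsection{Proof Setup: Codes as Multisets}\label{sec:setup}
A $k\times n$ matrix $x$ with columns $x_1,\dots,x_n$ defines the multiset $X=\{Hx_1,\dots,Hx_n\}$ on $\Omega$. The matrices that define $X$ are exactly the $xU$ with $U\in K$, and $X$ spans $V$ if and only if $x$ has rank $k$. Two matrices $x,x'$ of rank $k$ generate equivalent codes if and only if $x'=B\tau(x)U$ for some $B\in\GL_k(q)$, $\tau\in A$ and $U\in K$. So $N_{n,k}$ is the number of $\Gamma$-orbits of spanning multisets of size $n$.

Let $\rX$ be a uniformly random multiset of size $n$ on $\Omega$, write $\Gamma_X$ for the stabilizer of $X$, and define
\[
 R:=\ex{(|\Gamma_\rX|-1)\,\mathbf 1\{\rX\text{ spans}\}},\qquad
 \Delta:=R+\pr{\rX\text{ does not span}}.
\]
Summing $|\Gamma_X|/|\Gamma|$ over all spanning $X$ counts each orbit once, so
\begin{equation}\label{eq:burnside}
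 N_{n,k}=\frac T{|\Gamma|}\big(\pr{\rX\text{ spans}}+R\big)=\frac T{|\Gamma|}\big(1+O(\Delta)\big).
\end{equation}
A multiset that does not span is fixed by a transvection. Therefore
\begin{equation}\label{eq:delta}
 \pr{\Gamma_\rX\ne1}\le\Delta\le\sum_{\gamma\in\Gamma\setminus\{1\}}\pr{\gamma\rX=\rX}.
\end{equation}

We also need to compare symmetries of multisets with automorphisms of codes. Let $x$ have rank $k$ and row space $C$. For $\tau\in A$ and $U\in K$, let $w\in W$ be the map $v\mapsto\tau(v)U^{-1}$. Then
\begin{equation}\label{eq:dictionary}
 wC=C\quad\Longleftrightarrow\quad B\tau(x)=xU\ \text{ for some }B\in\GL_k(q).
\end{equation}
The matrix $B$ is unique, and the corresponding element of $G$ lies in $H$ if and only if $w$ acts on $C$ as a scalar from $H$. This suggests the definition
\[
 \beta(w):=\pr{w\rC=\rC,\text{ and $w$ does not act on $\rC$ as a scalar from }H}.
\]

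\begin{lemma}\label{lem:transfer}
We have $R\le\sum_{w\in W}\beta(w)$.
\end{lemma}

For linear $w\in W$ let $r(w):=\min_{\lambda\in\F}\operatorname{rank}(w-\lambda)$, and for nonlinear $w$ let $r(w):=n$. If $r(w)=0$, then $w$ is a scalar from $H$ and $\beta(w)=0$. The following two lemmas are the central estimates, one for each group.

\begin{lemma}\label{lem:invariant}
Let $1\le r\le n$. At most $(nq)^{4r}$ elements $w\in W$ have $r(w)=r$, and each of them satisfies $\beta(w)\le13\,q^{-(n+kr)/26}$.
\end{lemma}

\begin{lemma}\label{lem:boltzmann}
Uniformly in $\gamma\in\Gamma\setminus\{1\}$, we have $\pr{\gamma\rX=\rX}=O\big(q^{-n/160}+T^{-1/160}\big)$.
\end{lemma}

For short codes we use a separate bound.

\begin{lemma}\label{lem:short}
For each fixed $n\ge5$ we have $\Delta=O_n(q^{-1/3})$.
\end{lemma}

\subsection{Proof of the Main Results}

Put $m:=\min\{n,\theta\}$, and note that $\theta\ge q^{k-1}$. With a large absolute constant $n_0$, we distinguish the cases
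\[
 (I):\ q^k\ge(nq)^{130},\qquad
 (II):\ q^k<(nq)^{130}\text{ and }n\ge n_0,\qquad
 (III):\ n<n_0.
\]

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
By~\eqref{eq:burnside} it suffices to prove
\begin{equation}\label{eq:key}
 \Delta=O(\eps).
\end{equation}
In case $(I)$ we have $q^{k/26}\ge(nq)^5$, so Lemmas~\ref{lem:transfer} and~\ref{lem:invariant} give
\[
 R\le13\,q^{-n/26}\sum_{r\ge1}(nq)^{-r}=O(q^{-n/26}).
\]
Also $\theta\ge qn^2$, so by Lemma~\ref{lem:urn}(iii) the multiset $\rX$ fails to span with probability at most $\eul\,q^{-n/2}$.

In case $(II)$ we have $k\le130\log_2(2n)$ and $k\le\log_2(2\theta)$, so $k\le130\log_2(2m)$. Moreover,
\[
 |\Gamma|\le q^{k^2+1}\le\theta^{2k+1}.
\]
For $n_0$ large, the first bound gives $|\Gamma|\le q^{n/320}$. Next put $\rho=(n+\theta)/m\ge2$. Then $T\ge\rho^m$ and $\theta\le m\rho\le\rho^{\log_2(2m)}$, whence
\[
 |\Gamma|\le T^{(2k+1)\log_2(2m)/m}.
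\]
For $n_0$ large and $m\ge n_0$ this is at most $T^{1/320}$. If $m<n_0$, then $\theta=m$ and $|\Gamma|\le\theta^{2k+1}=O(1)$. Either way $|\Gamma|=O(T^{1/320})$. Now~\eqref{eq:delta} and Lemma~\ref{lem:boltzmann} yield $\Delta=O(q^{-n/320}+T^{-1/320})$.

In case $(III)$, Lemma~\ref{lem:short} gives $\Delta=O(q^{-1/3})=O(q^{-n/(3n_0)})$. Thus~\eqref{eq:key} holds with $c=\min\{1/320,1/(3n_0)\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transition}]
Put $\nu=q^k/|H|=\theta+1/|H|$, so that $\mu=n^2/\nu$ and $\nu\ge q$. The number of $k\times n$ matrices of rank $k$ is $|\GL_k(q)|\gauss nk=(1+O(q^{k-n}))q^{kn}$. Hence
\begin{equation}\label{eq:mass}
 M_{n,k}\sim\frac{\nu^n}{n!\,|\Gamma|}
 \qquad\text{and}\qquad
 \frac{N_{n,k}}{M_{n,k}}\sim\prod_{i=1}^n\Big(1+\frac{i-1/|H|}{\nu}\Big).
\end{equation}
The product is at least $1+\binom n2/\nu\ge1+2\mu/5$. If $\mu$ is bounded, then $n/\nu=\mu/n=\sqrt{\mu/\nu}$ tends to zero as $n+q\to\infty$. The logarithm of the product is then $\mu/2+O(n/\nu+n^3/\nu^2)=\mu/2+o(1)$.
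\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $x$ generate $C$ and have column multiset $X$. By~\eqref{eq:dictionary}, $C$ is rigid if and only if $\Gamma_X=1$ and the identity is the only $U\in K$ with $xU=x$. The second condition says that $X$ has no repeated element and, if $H\ne1$, does not contain $0$. It is met by $\binom{\theta'}n$ multisets, where $\theta'\in\{\theta,\theta+1\}$. Recall that $\Gamma_X=1$ forces $X$ to span. By~\eqref{eq:delta} and~\eqref{eq:key}, the number $N^*$ of classes of rigid codes therefore satisfies
\[
 \binom{\theta'}n-O(\eps T)\le|\Gamma|\,N^*\le\binom{\theta'}n .
\]
Each such class has $|W|/|H|$ members. So the two proportions in the theorem are $N^*/M_{n,k}$ and $N^*/N_{n,k}$.

Passing to subsequences, we may assume that $\mu$ is bounded or tends to infinity. Note that $|\theta'-\nu|\le1$. If $\mu$ is bounded, the expansion in the previous proof gives
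\[
 \binom{\theta'}n\sim\eul^{-\mu/2}\,\frac{\nu^n}{n!}\qquad\text{and}\qquad T\sim\eul^{\mu/2}\,\frac{\nu^n}{n!}.
\]
Both claims now follow from~\eqref{eq:mass} and Corollary~\ref{cor:transition}. If $\mu\to\infty$, we use
\[
 \frac{n!}{\nu^n}\binom{\theta'}n\le\exp\Big\{\sum_{i=0}^{n-1}\frac{1-i}{\nu}\Big\}\le\eul^{-\mu/5},
\]
which shows that $N^*/N_{n,k}\le N^*/M_{n,k}\to0$.
\end{proof}

For the results on matroids take $H=\F^\times$, $A=\Aut(\F)$ and $k\ge3$, so that $\Gamma=\mathrm{P\Gamma L}_k(q)$. Each sequence $y\in\Omega^n$ defines a matroid on $\{1,\dots,n\}$, which depends only on the $\Gamma$-orbit of $y$. The spanning sequences give exactly the $\F_q$-representable matroids of rank $k$.

Call a sequence or multiset \emph{rich} if it contains a basis of $V$ with the following property: in the coordinates given by this basis, the projection of its elements onto any three coordinates covers every point of $\PG(2,q)$.

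\begin{lemma}\label{lem:unique}
If $y\in\Omega^n$ is rich and $y'\in\Omega^n$ defines the same matroid, then $y'=\gamma y$ for some $\gamma\in\Gamma$.
\end{lemma}

\begin{lemma}\label{lem:rich}
Under the assumptions of Theorem~\ref{thm:matroids}, the sequence $y_1,\dots,y_n$ is rich with probability $1-o(1)$ in both urn models.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:matroids}]
Clearly $u_{n,k}\le N_{n,k}\sim T/|\Gamma|$. By Lemma~\ref{lem:rich} there are at least $(1-o(1))T/|\Gamma|$ orbits of rich multisets. By Lemma~\ref{lem:unique} they give pairwise non-isomorphic, uniquely representable matroids. This proves the unlabelled statements.

In the same way, rich sequences give at least $(1-o(1))(\theta+1)^n/|\Gamma|$ uniquely representable labelled matroids. On the other hand, $\ell_{n,k}$ is at most the number of orbits of spanning sequences. Writing $\Gamma_y$ for the stabilizer of a sequence, we get
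\[
 |\Gamma|\,\ell_{n,k}\le(\theta+1)^n+\Sigma,\qquad\text{where}\quad\Sigma:=\sum_{y\text{ spanning}}(|\Gamma_y|-1).
\]
It remains to show that $\Sigma=o((\theta+1)^n)$.

Each multiset comes from at most $n!$ sequences, and its stabilizer contains theirs. In case $(I)$ we have $\theta\ge n^2$, and so
\[
 \Sigma\le n!\,TR\le(\theta+n)^nR\le\eul\,(\theta+1)^nR,
\]
where $R=o(1)$ by~\eqref{eq:key}. In case $(II)$ we have $q^k\le n^{260}$, so $|\Gamma|=\exp\{O(\log^2n)\}$. Since $\theta\ge7$, Lemma~\ref{lem:fixed} shows that each $\gamma\ne1$ fixes at most $0.9(\theta+1)$ elements of $\Omega$. Hence $\Sigma\le|\Gamma|\,0.9^n(\theta+1)^n$, which suffices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:total}]
Uniformly for $n/4\le k\le n/2$ we have
\[
 n!\,T\sim(\theta+1)^n\sim\frac{q^{kn}}{(q-1)^n}
 \qquad\text{and}\qquad
 |\Gamma|\sim\frac{h\,q^{k^2}}{q-1}\prod_{i\ge1}(1-q^{-i}).
\]
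Apply Theorem~\ref{thm:matroids} and duality, and sum over $n/4\le k\le3n/4$ using $k(n-k)=n^2/4-(k-n/2)^2$. Every other rank has $u_{n,k}\le\ell_{n,k}\le\gauss nk\le4q^{3n^2/16}$, which is negligible even after multiplication by $n\cdot n!$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:transfer}}
For $g\in G$ let $\operatorname{fix}(g)$ be the number of spanning multisets of size $n$ fixed by $g$. Then
\[
 |H|\,TR=\sum_{g\in G\setminus H}\operatorname{fix}(g).
\]
Spanning multisets are $K$-orbits of matrices of rank $k$. If $g$ fixes such an orbit, then the orbit contains exactly $|K|$ solutions $(x,U)$ of $gx=xU$, by the orbit--stabilizer theorem. Otherwise it contains none. So $|H|\,|K|\,TR$ is the number of triples $(g,x,U)$ with $g\in G\setminus H$, $\operatorname{rank}x=k$, $U\in K$ and $gx=xU$.

By~\eqref{eq:dictionary}, these triples correspond bijectively to the pairs $(w,x)$ such that $w$ preserves the row space of $x$ and does not act on it as a scalar from $H$. Hence
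\[
 |H|\,|K|\,TR=|\GL_k(q)|\gauss nk\sum_{w\in W}\beta(w)\le q^{kn}\sum_{w\in W}\beta(w).
\]
The lemma follows since $|K|\,T=|H|^n\prod_{i=1}^n(\theta+i)\ge(|H|(\theta+1))^n\ge q^{kn}$.\qed

\subsection{Proof of Lemma~\ref{lem:invariant}}
A linear $w\in W$ permutes the coordinate axes, and each cycle of this permutation contributes at most one to the dimension of a given eigenspace. So if exactly $a$ standard basis vectors satisfy $we_i=\lambda e_i$, then
\begin{equation}\label{eq:eigenspace}
 \dim\ker(w-\lambda)\le a+(n-a)/2 .
\end{equation}
If $r(w)=r<n$, it follows that for some $\lambda$ all but at most $2r$ basis vectors satisfy $we_i=\lambda e_i$. Then $w$ is determined by $\lambda$ and a list of $2r$ triples $(i,j,b)$ with $we_i=be_j$. This leaves at most $q(n^2q)^{2r}\le(nq)^{4r}$ possibilities. For $r=n$ we simply use $|W|\le q(nq)^n$.

To bound $\beta(w)$, let $\mathcal E$ be any family of $w$-invariant $[n,k]$ codes, each containing at least $\delta q^{kt}$ tuples of length $t$ that are free for $w$. An invariant code that contains a free tuple also contains the $2t$-dimensional span of the tuple and its image. There are at most $q^{nt}$ tuples in $\F^n$, so Lemma~\ref{lem:subspace}(i) gives
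\[
 \delta q^{kt}\pr{\rC\in\mathcal E}\le q^{nt}q^{-2t(n-k)}.
\]
Since $n-k\ge n/2$, we obtain
\begin{equation}\label{eq:doublecount}
 \pr{\rC\in\mathcal E}\le\delta^{-1}q^{-tn/2}.
\end{equation}

Suppose first that $kr\le12n$. By Lemma~\ref{lem:free}(i) and~\eqref{eq:doublecount}, the invariant codes on which $w$ is not scalar have total probability at most $9q^{-n/2}$. If $w$ acts on a code as a scalar $\lambda\notin H$, then $w$ is linear and~\eqref{eq:eigenspace} holds with $a=0$. By Lemma~\ref{lem:subspace}(ii) with $s=0$, such codes have total probability at most $4q\cdot q^{-kn/2}\le4q^{-n/2}$. Thus
\[
 \beta(w)\le13\,q^{-n/2}\le13\,q^{-(n+kr)/26}.
\]

Now suppose that $kr>12n$, and put $t=\lfloor kr/(6n)\rfloor\ge2$. Then
\[
 t\ge\frac{kr}{9n}\qquad\text{and}\qquad 2t+1\le3t\le\frac{kr}{2n}\le\frac{\min\{k,r\}}2 .
\]
By~\eqref{eq:doublecount}, the invariant codes on which $w$ satisfies the hypothesis of Lemma~\ref{lem:free}(ii) have total probability at most $2q^{-kr/18}$. If $w$ is nonlinear, then by Lemma~\ref{lem:free}(iii) these are all the invariant codes. If $w$ is linear, every other invariant code meets some eigenspace of $w$ in dimension at least $k-2t$. The eigenspaces have codimension at least $r$, so by Lemma~\ref{lem:subspace}(ii) this has probability at most
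\[
 4q\cdot q^{-(k-2t)(r-2t)}\le4q^{1-kr/4}\le4q^{-kr/18}.
\]
Altogether $\beta(w)\le6q^{-kr/18}\le6q^{-(n+kr)/26}$, where we used $n<kr/12$.\qed

\subsection{Proof of Lemma~\ref{lem:boltzmann}}
Write $P=\pr{\gamma\rX=\rX}$ and $f=q^{-1/4}$. Deleting the zeros turns an invariant multiset of size $n$ on $\Omega$ into an invariant multiset of size at most $n$ on $\Omega^*$. The generating series of invariant multisets on $\Omega^*$ is $\prod(1-z^{l})^{-1}$, where $l$ runs over the cycle lengths of $\gamma$ on $\Omega^*$.

If $\gamma$ has $b$ fixed points on $\Omega^*$, then it has at most $(\theta-b)/2$ other cycles. By Lemma~\ref{lem:fixed} we have $b\le f\theta$. Since $(1-z)^{-1}\ge(1-z^2)^{-1/2}$, it follows that for all $0<z<1$
\begin{equation}\label{eq:saddle}
 TP\le z^{-n}(1-z)^{-f\theta}(1-z^2)^{-(1-f)\theta/2}
 =z^{-n}(1-z)^{-\theta}\Big(\frac{1-z}{1+z}\Big)^{(1-f)\theta/2}.
\end{equation}
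We first take $z=n/(n+\theta)$, for which independent geometric multiplicities on $\Omega^*$ have expected total $n$. By Stirling's formula, $z^{-n}(1-z)^{-\theta}=O(\sqrt m\,T)$. As $(1-f)/2\ge1/13$, we obtain
\begin{equation}\label{eq:first}
 P=O\big(\sqrt m\,(1+2n/\theta)^{-\theta/13}\big).
\end{equation}

If $\theta\le n$, then
\[
 2^\theta\le T\le\big(\eul(1+n/\theta)\big)^\theta\le(1+2n/\theta)^{2\theta}.
\]
So~\eqref{eq:first} gives $P=O(\sqrt\theta\,T^{-1/26})=O(T^{-1/52})$, as required.

Let $\theta>n$. Then $(1+2n/\theta)^\theta\ge3^n$, and~\eqref{eq:first} gives $P=O(\eul^{-n/13})$. For a second bound put $\delta=\max\{f,\sqrt{n/\theta}\}$ and take
\[
 z=\frac n{2\delta\theta}\le\frac12\sqrt{\frac n\theta}
\]
in~\eqref{eq:saddle}. Since $(1-s)^{-1}\le\eul^{2s}$ for $0\le s\le1/2$, we have $(1-z)^{-f\theta}\le\eul^n$ and $(1-z^2)^{-\theta/2}\le\eul^{n/4}$. Together with $T\ge(\theta/n)^n$ this yields
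\[
 P\le(2\eul^{5/4}\delta)^n\le(\eul^2\delta)^n.
\]
Combining the two bounds,
\[
 P=P^{39/40}P^{1/40}=O\big(\eul^{-3n/40}(\eul^2\delta)^{n/40}\big)=O\big((\delta/\eul)^{n/40}\big).
\]
If $\delta=f$, this is $O(q^{-n/160})$. If $\delta=\sqrt{n/\theta}$, it is $O(T^{-1/80})$, because $T\le(2\eul\theta/n)^n\le(\eul/\delta)^{2n}$.\qed

\subsection{Proof of Lemma~\ref{lem:short}}
In this proof the implied constants may depend on $n$. Note that~\eqref{eq:range} implies $n-k\ge3$. Let $\rY=\{y_1,\dots,y_n\}$ be drawn from the independent model. It takes each value with probability at least $(\theta+1)^{-n}\ge1/(n!\,T)$. Hence $\ex{\psi(\rX)}\le n!\,\ex{\psi(\rY)}$ for every $\psi\ge0$.

Let $D$ be the group of linear elements of $\Gamma$ that fix every $y_i$. It has index at most $n!\,h$ in $\Gamma_\rY$. Consequently
\begin{equation}\label{eq:short}
 \Delta=O(h)\cdot\Big(\ex{(|D|-1)\mathbf 1\{\rY\text{ spans}\}}+\pr{\Gamma_\rY\ne1}\Big).
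\end{equation}
We show that both terms in the bracket are $O(q^{-1/2})$. This proves the lemma, as $h\le\log_2q$.

\medskip\noindent\emph{The first term.}
Sum over the $k$-sets $I$ of indices, and condition on $(y_i)_{i\in I}$ being a given basis. A nontrivial element of $D$ is represented by a matrix that is diagonal in this basis, with $j$ distinct eigenvalues from $H$, where $2\le j\le k$. Modulo $H$ there are $O(q^{j-1})$ such matrices. Each eigenspace has codimension at least $j-1$, and $\pr{y_i=0}\le q^{-(k-1)}$. So each of the $n-k\ge3$ remaining $y_i$ is fixed with probability $O(q^{-(j-1)})$, independently. The first term is therefore $O(q^{-2})$.

\medskip\noindent\emph{The second term.}
With probability $1-O(1/q)$ no $y_i$ is zero. Conditionally on this, the $y_i$ are represented by independent uniform nonzero vectors, whose joint law has density at most $2^n$ with respect to the uniform law on $V^n$. It thus suffices to consider the column multiset of a uniformly random $k\times n$ matrix $x$. With probability $1-O(1/q)$, all its $k\times k$ minors are nonzero.

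Assume this, and suppose that some $g\in G\setminus H$ satisfies $gx_i\in Hx_{\sigma(i)}$ for all $i$, where $\sigma$ is a permutation. Replacing $g$ by $g^{-1}$ if necessary, we may assume that its field automorphism is $a\mapsto a^{s}$, where $s\le\sqrt q$ is a power of $p$. We have $(\sigma,s)\ne(\id,1)$. Indeed, a linear map with $k+1$ eigenvectors in general position is scalar, and here the scalar would lie in $H$.

Choose a list $S$ of $k-2$ distinct indices and four further distinct indices $i_1,i_2,i_3,i_4$. Writing $[\,\cdot\,]$ for the minor on the listed columns, put
\[
 F_1=[S,i_1,i_3]\,[S,i_2,i_4],\qquad F_2=[S,i_1,i_4]\,[S,i_2,i_3].
\]
Let $F_1^\sigma,F_2^\sigma$ be obtained by applying $\sigma$ to all indices. The cross-ratio $F_1/F_2$ is invariant under $\GL_k(q)$ and under column scalings. Therefore $x$ is a zero of the polynomial
\[
 \Phi=F_1^\sigma F_2^{s}-F_2^\sigma F_1^{s}.
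\]

We claim that the indices can be chosen, depending only on $\sigma$ and $s$, so that $\Phi$ is not the zero polynomial. The maximal minors of a generic matrix are irreducible and pairwise non-associate, so $F_1$ and $F_2$ are coprime. If $\Phi=0$, then $F_1^s$ divides $F_1^\sigma$. Comparing degrees gives $s=1$, and comparing the variables that occur shows that $\sigma$ preserves the set of the $k+2$ chosen indices. But if $s=1$, then $\sigma\ne\id$, and since $k+2<n$ we can choose a set that $\sigma$ does not preserve. This proves the claim.

The polynomial $\Phi$ has degree $2k(s+1)$, so by the Schwartz--Zippel lemma it vanishes at $x$ with probability at most $2k(s+1)/q$. Summing over all $\sigma$ and all powers $s\le\sqrt q$ of $p$ gives $O(q^{-1/2})$.\qed

\subsection{Proof of Lemma~\ref{lem:unique}}
Represent $y$ and $y'$ by vectors $x_i$ and $x_i'$. After renumbering and applying a linear map to each sequence, we may assume that $x_i=x_i'=e_i$ for $i\le k$, and that this basis witnesses the richness of $y$.

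For $J\subseteq\{1,\dots,k\}$ let $\pi_J$ be the projection onto the coordinates in $J$. The sequences $(\pi_Jx_i)_i$ and $(\pi_Jx_i')_i$ define the same matroid. Indeed, the rank of an index set $I$ in either of them is the original rank of $I\cup(\{1,\dots,k\}\setminus J)$ minus $k-|J|$. Taking $|J|=1$ shows that $x_i$ and $x_i'$ have the same support.

Now let $|J|=3$. By richness, the rule $\langle\pi_Jx_i\rangle\mapsto\langle\pi_Jx_i'\rangle$, for $\pi_Jx_i\ne0$, is defined on all of $\PG(2,q)$. Since the two matroids agree, it is well defined, injective and preserves collinearity. By the fundamental theorem of projective geometry it is induced by a semilinear map. It fixes the three coordinate points, so this map has the form $(v_a)_{a\in J}\mapsto(\lambda_a^J\tau_J(v_a))_{a\in J}$. Put $\lambda^J_{ab}=\lambda_a^J/\lambda_b^J$. For distinct $a,b\in J$ we get
\begin{equation}\label{eq:ratios}
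 \frac{x'_{i,a}}{x'_{i,b}}=\lambda_{ab}^J\,\tau_J\Big(\frac{x_{i,a}}{x_{i,b}}\Big)
 \qquad\text{whenever }x_{i,a}x_{i,b}\ne0 .
\end{equation}

By richness, the ratio $x_{i,a}/x_{i,b}$ takes every value in $\F^\times$. So both $\lambda_{ab}^J$ and $\tau_J$ are determined by $(a,b)$ alone. Any two triples are joined by a chain of triples in which consecutive ones share a pair. Hence $\tau_J=\tau$ does not depend on $J$.

Write $\lambda_{ab}=\lambda_{ab}^J$ and $\lambda_{aa}=1$. Any three indices lie in a common triple, so $\lambda_{ab}=\lambda_{a1}/\lambda_{b1}$. Define $g(v)=(\lambda_{a1}\tau(v_a))_{1\le a\le k}$. Then $gx_i$ and $x_i'$ have the same support and, by~\eqref{eq:ratios}, the same ratios of nonzero coordinates. They are therefore proportional for every $i$.\qed

\subsection{Proof of Lemma~\ref{lem:rich}}
If $\theta\le n^{9/20}$, then by Lemma~\ref{lem:urn}(ii) all points of $\PG(k-1,q)$ are drawn with probability at least $1-\theta^2/n\ge1-n^{-1/10}$. In that event the sequence is rich.

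Let $\theta>n^{9/20}$, so that $m\ge n^{9/20}$, and note that $\theta/(n+\theta)\ge m/(2n)$. Put $j=\lceil3n/4\rceil$. We apply Lemma~\ref{lem:urn}(iii) to the first $j$ draws. If $\theta\ge qn^2$, they fail to span with probability at most $\eul\,q^{-n/4}$. Otherwise $q^k\le q\theta\le n^3$, and the probability is at most
\[
 n^3\Big(1-\frac m{4n}\Big)^j\le n^3\eul^{-3m/16}.
\]
Both bounds are $o(1)$.

Condition on the first $j$ draws, assume that they span, and choose a basis among them. Fix three coordinates and a point of $\PG(2,q)$. Exactly $q^{k-3}\ge\theta/(2q^2)$ points of $\PG(k-1,q)$ project onto it. By Lemma~\ref{lem:urn}(i), each later draw is one of these with conditional probability at least $m/(4q^2n)$. For large $n$ there are at least $n/5$ later draws, so all of them miss with probability at most
\[
 \exp\{-m/(20q^2)\}\le\exp\{-n^{1/20}/20\}.
\]
A union bound over the at most $k^3(q^2+q+1)\le n^4$ choices completes the proof.\qed

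\end{document}
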